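\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eemph}[1]{\textbf{\textit{#1}}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Existence of Polynomial Lyapunov Functions on Bounded Regions is Undecidable in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm decides whether a polynomial differential equation in three variables has a polynomial Lyapunov function on a given ball. The main result is a single polynomial vector field on $\R^3$, with rational coefficients and linearization $-I$, which has such a function on the ball of radius $r$ exactly when $r<r^*$, where $r^*$ is not a computable number. Dimension three is optimal, since in the plane the corresponding radius is always computable. It follows that exponential decay of the solutions contained in the unit ball is undecidable for vector fields of bounded degree on $\R^3$, and that the degree of the Lyapunov function has no computable bound. The proof simulates a reversible Turing machine without error, in a compact region free of equilibria and periodic orbits. The transitions of the machine are obtained as the monodromy of a rational differential system satisfied by hypergeometric integrals. This monodromy is unchanged by Weierstrass approximation.
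\end{abstract}

\section{Introduction}

Tarski's decision method for real algebra~\cite{tarski} implies that, for a polynomial differential equation
\[
\dot x(t)=f(x(t)),
\]
one can decide whether there is a polynomial Lyapunov function of a given degree on a given ball. Sum-of-squares programming makes a search of this kind practical~\cite{pp02}. When the search fails, the usual remedy is to raise the degree or to shrink the ball.

Converse theorems describe when raising the degree will succeed. Peet~\cite{peet} proved that exponential stability on a ball implies the existence of a polynomial Lyapunov function there. Peet and Papachristodoulou~\cite{pp12} bounded its degree using the overshoot and decay rate of the solutions. These constants are what the search is meant to find, so the bound does not say when to give up. On unbounded regions, or without an exponential rate, a polynomial Lyapunov function need not exist~\cite{akp,lf,zzg}.

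Arnold~\cite{arnold} asked whether stability of polynomial systems can be decided by any algorithm. Korda~\cite{korda} recently proved that Lyapunov stability is undecidable, and reports analogous results for global asymptotic and exponential stability. The smallest dimension he reaches is five. Shevchenko, Liu and Liu~\cite{sll} proved that global asymptotic stability is undecidable for homogeneous systems.

In three dimensions, Moore~\cite{moore} represented Turing machines by piecewise affine maps of the plane and embedded these maps in smooth flows; see also~\cite{cmpp}. Such a flow cannot simply be approximated by a polynomial one, because an arbitrarily small error corrupts the distant part of the tape. The polynomial simulations in~\cite{gcb,cmp,korda} correct their errors with the help of additional state variables.

Our main conclusion is Theorem~\ref{thm:main}. It gives a polynomial vector field on $\R^3$ for which the supremum of the radii of the balls carrying a polynomial Lyapunov function is not computable. Proposition~\ref{prop:plane} shows that this cannot happen in lower dimension. By Corollary~\ref{cor:main}, the search over increasing degrees has no stopping rule, even for three states and vector fields of bounded degree. The property at issue is the one which the Lyapunov inequalities certify, namely exponential decay of solutions for as long as they remain in the ball. We do not require the ball to be forward invariant, and we do not settle Arnold's local problem or the problem of global stability in dimension three.

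The proof has three parts. Proposition~\ref{prop:map} gives a piecewise affine map all of whose infinite orbits accumulate at one noncomputable point. It adapts the recursive machines of Hooper~\cite{hooper} and of Kari and Ollinger~\cite{ko}. Lemma~\ref{lem:monodromy} gives a rational differential system whose monodromy group contains the pieces of this map. Theorem~\ref{thm:realize} pulls the system back to $\R^3$ along a smooth map, and then approximates that map rather than the vector field. The result is a rational vector field which simulates the machine exactly. The last two parts contain the new idea. In Section~\ref{sec:lyap} we position a ball so that its boundary touches the trajectory of the noncomputable point.

\section{Notation and Background}

Let $B_r=\{x\in\R^n:\norm{x}\le r\}$, with the Euclidean norm, and let $f$ be a polynomial vector field with $f(0)=0$. A \eemph{Lyapunov function on $B_r$} is a function $V$ such that, for some $c_1,c_2,c_3>0$,
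\begin{equation}\label{eq:lyap}
c_1\norm{x}^2\le V(x)\le c_2\norm{x}^2,\qquad \nabla V(x)^Tf(x)\le-c_3\norm{x}^2\qquad(x\in B_r).
\end{equation}
We write $r^*(f)\in[0,\infty]$ for the supremum of the radii for which a polynomial $V$ exists. We call $f$ \eemph{exponentially stable within $B_r$} if there are $\mu,\omega>0$ such that $\norm{x(t)}\le\mu e^{-\omega t}\norm{x(0)}$ whenever $x([0,t])\subset B_r$. A \eemph{complete orbit} is a solution defined for all $t\in\R$.

A real number is \eemph{computable} if an algorithm approximates it to any requested accuracy. A function is computable if its values can be so approximated from approximations of its argument. A function on a compact set is \eemph{regular} if it is a quotient of polynomials with rational coefficients whose denominator has no zero there. We use the Weierstrass theorem in its $C^k$ form, and the following two results.

\begin{thm}[Peet~\cite{peet}]\label{thm:peet}
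If some $V\in C^\infty(\R^n)$ satisfies~\eqref{eq:lyap}, then so does some polynomial, with other constants.
\end{thm}

The second result concerns conditions on the $1$-jet of a map. A \emph{formal solution} of such a condition is a continuous field of $1$-jets satisfying it, not necessarily the jets of one map.

\begin{thm}[Gromov; see~{\cite[Section 7.2]{em}}]\label{thm:gromov}
Consider an open condition on $1$-jets of maps from $\R^3$ to a manifold, invariant under diffeomorphisms of the source. Let $A\subset\R^3$ be a compact surface with boundary. Suppose a formal solution near $A$ is the jet of a smooth solution near $\partial A$. Then there is a smooth solution near $A$ which agrees with the given one near $\partial A$.
\end{thm}

\section{Recurrence in Piecewise Affine Maps}

Put $\lambda_0=3+2\sqrt2$. Let $\Gamma$ be the group of maps
\[
(X,Y)\mapsto(\lambda_0^{e}X+b_1,\ \lambda_0^{-e}Y+b_2),\qquad e\in\Z,\quad b_1,b_2\in\Z[\sqrt2].
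\]

\begin{defn}
Let $Q$ be a finite set and $I$ a bounded open interval. A \eemph{rectangle map} is a partial map $g$ of $Q\times I^2$ whose domain is a finite union of open rectangles, each sent into one square $\{q\}\times I^2$ by an element of $\Gamma$. The rectangles must have disjoint closures contained in $Q\times I^2$, and so must their images.
\end{defn}

We obtain such a map from a Turing machine. The tape is two-sided and indexed relative to the head. A step may inspect and change the cells within distance two of the head, and moves the head by at most one cell. The machine is \emph{reversible} if its partial transition map is injective.

The alphabet will contain a blank $0$, letters $\mathtt A,\mathtt B,\mathtt C$, and a symbol $\sigma_*$. Let $a_{j,s}=\mathtt A$ if the $j$th Turing machine halts within $s$ steps, and $a_{j,s}=\mathtt B$ otherwise. For $s\ge1$, a tape has \eemph{type $s$} if it reads
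\begin{equation}\label{eq:type}
\mathtt C\;a_{s-1,s}\cdots a_{1,s}\,a_{0,s}\;\underline{\sigma_*}\;0^{2s-1}
\end{equation}
around the head, whose position is underlined.

The following lemma controls all infinite runs, including those which start from a meaningless tape. The device of launching a fresh computation in every blank stretch is Hooper's~\cite{hooper}. Its reversible form is due to Kari and Ollinger~\cite{ko}.

\begin{lem}\label{lem:machine}
There is a reversible Turing machine $\mathcal M$ with a state $q_*$ such that:
\begin{enumerate}
\item[(a)] In some infinite run, the tape has one of the types $s\ge1$ at every visit to $q_*$.
\item[(b)] For every $s$, every infinite run visits $q_*$ with a tape of type $s$, after having scanned all the cells in~\eqref{eq:type}.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{A counter machine.} Take a counter machine with output which, for $s=1,2,\dots$, prints $\mathtt C\,a_{s-1,s}\cdots a_{0,s}$ and then enters a state $\star$ with its first counter equal to $2s$ and the others zero. It enters $\star$ at no other time. An instruction is selected by the state and the set of vanishing counters. It either prints a letter or changes each counter by at most one.

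Make the machine reversible by Morita's method~\cite{morita}. After instruction number $j$ out of $N\ge2$, the value $m$ of a history counter is replaced by $Nm+j$, using a scratch counter which is returned to zero. At the $s$th visit to $\star$, the first counter and the history counter are then at least $2s$, and the others vanish. We may assume that the initial state has no predecessor, that the first instruction does not print, and that no two consecutive instructions print. Let $k$ be the number of counters.

\emph{A tape machine $\mathcal P$.} A cell holds a letter or a set of tokens from $\{\tL,\tR,1,\dots,k\}$. The empty set is the blank. The value $n_j$ of counter $j$ is the distance from $\tL$ to token $j$.

Each instruction takes one round. The head begins on $\tL$, sees which counters vanish, and stores the instruction in its state. It sweeps right to $\tR$, moves $\tR$ one cell to the right, and sweeps back to $\tL$. Increased counters have their tokens moved on the way out, and decreased ones on the way back. A printing instruction moves $\tL$ and all counter tokens one cell to the right and leaves its letter in the vacated cell.

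If the cell after $\tR$ is not blank, $\mathcal P$ stops, and we call it \emph{blocked}. The state also records which tokens the head has passed, and $\mathcal P$ stops if it finds a repeated token, a missing token or a foreign symbol. At the end of the round the stored instruction is erased. This is reversible, because the instruction is determined by the new state of the counter machine and the numbers $\min(n_j,2)$, which are visible from $\tL$.

Thus $\mathcal P$ is reversible. On any tape, a sweep meets a bounded number of nonblank cells, and the length of the sweeps increases at least once in every two rounds.

A \emph{start configuration} has the initial state and all tokens on the scanned cell. It has no predecessor. We call the computation from a start configuration \emph{legitimate}. It simulates the counter machine correctly until it is blocked. It keeps its head between $\tL$ and $\tR$, and it changes only the starting cell and the blank cells which follow it. At its $s$th visit to $\star$ the tape has type $s$, for a fixed set of tokens $\sigma_*$.

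\emph{The machine $\mathcal M$.} A configuration of $\mathcal M$ is $(\kappa,\epsilon,\iota)$, where $\kappa$ is a configuration of $\mathcal P$, $\epsilon=\pm$ and $\iota\in\{0,1\}$. We add tape symbols $\langle q,\epsilon\rangle$, where $q$ is a state of $\mathcal P$. Call $\kappa$ a \emph{site} if the scanned cell and its right neighbour are blank. The steps are as follows.
\begin{enumerate}
\item If $\kappa$ is not a site, then $(\kappa,\epsilon,0)\mapsto(\kappa,\epsilon,1)$.
\item \emph{Call.} If $\kappa$ is a site with state $q$, write $\langle q,\epsilon\rangle$ on the scanned cell and set up a start configuration $\kappa'$ on the next cell. Then $(\kappa,\epsilon,0)\mapsto(\kappa',+,0)$.
\item \emph{Return.} For $\kappa,\epsilon,\kappa'$ as in step 2, $(\kappa',-,1)\mapsto(\kappa,\epsilon,1)$.
\item $(\kappa,\pm,1)\mapsto(\mathcal P^{\pm1}\kappa,\pm,0)$ when this is defined.
\item If $\kappa$ is blocked, then $(\kappa,+,1)\mapsto(\kappa,-,0)$.
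\end{enumerate}
These five maps are injective, with disjoint domains and disjoint images, so $\mathcal M$ is reversible. Let $q_*=(\star,+,0)$.

The \emph{room} of a call is the number of consecutive blanks to the right of the scanned cell. A call with finite room runs a legitimate computation until it is blocked, retraces it, and returns with the tape restored. This follows by induction, since the calls it makes lie strictly between its own $\tL$ and $\tR$ and so have smaller room. The run from a start configuration on an otherwise blank tape is therefore infinite, and consists of nested legitimate computations. This proves (a).

For (b), it suffices to show that every infinite run makes calls with arbitrarily large or infinite room. Suppose instead that the rooms are bounded. Then every call returns, and we delete the calls from the run. A long sweep would cross a long blank stretch and make a call with large room. So the remaining sweeps have bounded length. Since their lengths change monotonically, and at least once in every two rounds, each stretch of steps with constant $\epsilon$ is finite. A forward stretch ends with step 5 and a backward stretch ends with step 3. Hence infinitely many returns remain.

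Let $\kappa_j$ be the site reached by the $j$th of these returns. Let $\ell_j$ be the number of consecutive blanks in $\kappa_j$ beginning at the head. From $\kappa_j$, the run makes zero or more forward steps and then moves backward to a start configuration. By reversibility, $\kappa_j$ belongs to the legitimate computation from that configuration. So the $\ell_j$ blanks lie strictly between its $\tL$ and $\tR$. The next return leaves all the cells used by this computation blank, and therefore $\ell_{j+1}>\ell_j$. But the computation, which the run retraces, contains a sweep of length at least $\ell_j-1$. This contradicts the bound on the sweeps.
\end{proof}

We now apply Moore's coding~\cite{moore}. The limit point is a noncomputable number of the kind introduced by Specker~\cite{specker}.

\begin{prop}\label{prop:map}
There are a rectangle map $g$ and a point $(q_*,X^*,Y^*)$ with the following properties.
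\begin{enumerate}
\item[(a)] $X^*$ is an integer. The number $Y^*$ is the limit of a computable nonincreasing sequence, but is not computable.
\item[(b)] Some infinite forward orbit stays in a compact, totally disconnected subset of the domain of $g$, and its points over $q_*$ satisfy $Y-Y^*\ge|X-X^*|$.
\item[(c)] Every infinite forward orbit accumulates at $(q_*,X^*,Y^*)$, and none is periodic.
\end{enumerate}
\end{prop}

\begin{proof}
Give the tape symbols distinct digits $d(\sigma)\in\{0,3,6,\dots\}$, where $0,\mathtt A,\mathtt B,\mathtt C$ receive $0,3,6,9$. Let $\lambda$ be a power of $\lambda_0$ exceeding every digit by more than $1$. Define intervals indexed by words:
\[
I_\emptyset=I=(-\lambda,\lambda),\qquad I_{\sigma\mathbf u}=d(\sigma)+\lambda^{-1}I_{\mathbf u}.
\]
The intervals $I_\sigma$ have disjoint closures inside $I$.

The steps of $\mathcal M$ are given by finitely many rules $(q,\mathbf u,\mathbf v)\mapsto(q',\mathbf u',\mathbf v')$. Here $\mathbf u$ lists three cells rightward from the head, $\mathbf v$ lists the three cells to its left, nearest first, and $|\mathbf u'|+|\mathbf v'|=6$. Let $g$ map $\{q\}\times I_{\mathbf u}\times I_{\mathbf v}$ onto $\{q'\}\times I_{\mathbf u'}\times I_{\mathbf v'}$, by an increasing affine map in each coordinate. These maps lie in $\Gamma$. By reversibility, $g$ is a rectangle map.

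The \emph{address} of $X\in I$ is the longest word, possibly infinite, such that $X\in I_{\mathbf u}$ for all its prefixes $\mathbf u$. The addresses of $X$ and $Y$, padded with blanks, form a tape on which $g$ acts as $\mathcal M$. Along an orbit the addresses cover a fixed set of cells, and this set contains every scanned cell. Points with two infinite addresses form a Cantor set on which $g$ is conjugate to $\mathcal M$.

Put $X^*=d(\sigma_*)$ and $Y^*=\sum_{j\ge0}d_j\lambda^{-j}$, where $d_j=3$ if the $j$th machine halts and $d_j=6$ otherwise. Enumerating the halting machines gives approximations from above. The digits can be recovered from accurate approximations to $Y^*$, so $Y^*$ is not computable. This is (a).

Suppose the addresses of $(X,Y)$ contain the word~\eqref{eq:type}. Since $d(a_{j,s})\ge d_j$,
\[
Y-Y^*>8\lambda^{-s}-\frac{6\lambda}{\lambda-1}\lambda^{-s}>\lambda^{-s}\ge\lambda^{1-2s}>|X-X^*|.
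\]
Such points tend to $(X^*,Y^*)$ as $s\to\infty$, and different $s$ give different points. Hence (b) and (c) follow from Lemma~\ref{lem:machine}.
\end{proof}

\section{Affine Maps as Monodromy}

In this section we construct a rational differential system, with rational coefficients, whose monodromy along real loops contains $\Gamma$.

Write points of $\R^4$ as $w=(z,a,u)\in\C\times\R\times\R$. For $z\ne0$ and $u>0$, put
\[
v=\frac{\re(z^4+a^4z^{-4})}{u},\quad
\nu=\frac{(u+v)+i(v-u)}2,\quad
c=\im(\nu^2-z^4-a^4z^{-4}),\quad
\delta=c^2+4a^4 .
\]
Since $\re\nu^2=uv$, we have
\begin{equation}\label{eq:curve}
\nu^2=z^4+a^4z^{-4}+ic .
\end{equation}
The inequality $u=\re\nu-\im\nu>0$ selects a branch of the square root. So $(z,a,c)$ are also coordinates. They range over the triples for which~\eqref{eq:curve} avoids the ray $i\R_{\ge0}$.

\begin{defn}
Let $W=\{w: z\ne0,\ u>0,\ \delta\neq0\}$. With $\vartheta=a\,dc-2c\,da$, define
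\[
\Omega=\frac1{8\delta}\begin{pmatrix}-d\delta&4\vartheta\\4a^2\vartheta&d\delta\end{pmatrix},\quad
\phi=\frac1\nu\begin{pmatrix}1\\ ia^3z^{-4}\end{pmatrix},\quad
\phi_0=\frac1\nu\begin{pmatrix}0\\ ia^2z^{-3}\end{pmatrix},\quad
\eta=\phi\,dz+z\,\Omega\phi-\phi_0\,da .
\]
We consider the following system for a function $\xi$ on $W$ with values in $\R^2$:
\begin{equation}\label{eq:system}
d\xi=\Omega\,\xi+\re\eta .
\end{equation}
\end{defn}

The coefficients are rational functions over $\mathbb Q$ of $\re z,\im z,a,u$. They have a common denominator $\Delta$ with no zero on $W$. We use the base point $w_0=(1,1,1)$, at which $c=3/2$.

\medskip\noindent\textbf{Example:} On the half-plane $z=i^k$, the pair $(a,c)$ ranges over all of $\R^2$. The function $\delta$ vanishes there only at $(a,u)=(0,1)$. So $W$ contains a punctured plane for each $k$.

\medskip
For $a>0$, let $\rho_\pm$ be the positive root of $p_\pm(\rho)=\rho^4-a^4\rho^{-4}\pm c$. With $(a,c)$ fixed, the excluded values of $z$ are the cuts
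\[
\{i^ke^{i\pi/8}\rho:\rho\ge\rho_+\},\qquad\{i^ke^{-i\pi/8}\rho:0\le\rho\le\rho_-\}.
\]
For $(a,c)=(1,3/2)$, choose a path from $z=1$ to $z=i$ in the first quadrant which avoids the cuts. Continue it to $z=-1$ by its multiple by $i$. For $k=0,1,2$, let $m_k$ be the loop which follows this path to $z=i^k$, circles the origin of the $(a,c)$-plane once counterclockwise, and comes back.

The next lemma shows that these three loops produce all of $\Gamma$. The proof solves the system by integrals along the curves~\eqref{eq:curve}.

\begin{lem}\label{lem:monodromy}
System~\eqref{eq:system} is completely integrable. Its solutions near $w_0$ have affine coordinates $(X,Y)$, computable from $\xi(w_0)$, in which every element of $\Gamma$ is the monodromy along some product of the loops $m_k^{\pm1}$.
\end{lem}

\begin{proof}
\emph{Particular solutions.} In the coordinates $(z,a,c)$, differentiation of~\eqref{eq:curve} gives
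\[
\phi+\partial_z(z\phi)=\frac2{\nu^3}\begin{pmatrix}ic+2a^4z^{-4}\\ a^3(cz^{-4}-2i)\end{pmatrix}.
\]
Multiplying by $\Omega$, we obtain
\[
\Omega\bigl(\phi+\partial_z(z\phi)\bigr)
=\frac{dc}{2\nu^3}\begin{pmatrix}-i\\ a^3z^{-4}\end{pmatrix}-\frac{2\,da}{\nu^3}\begin{pmatrix}a^3z^{-4}\\ ia^2\end{pmatrix}
=\partial_c\phi\,dc+(\partial_a\phi+\partial_z\phi_0)\,da .
\]
On the sector $S_k=\{|\arg(i^{-k}z)|<\pi/8\}$ we have $\re\nu^2>0$ for all $(a,c)$. Define $Z_k=\int_\infty^z\phi\,dz$ there, integrating along a ray. Since $z\phi$ and $\phi_0$ vanish at infinity, the last identity gives $dZ_k=\Omega Z_k+\eta$. Thus $\xi_k=\re Z_k$ solves~\eqref{eq:system}. It is single-valued in $(a,c)$, so it is fixed by $m_k$.

\emph{Homogeneous solutions.} A solution of $d\xi=\Omega\xi$ is determined by its first component, since $\vartheta\ne0$. Let $\mathcal V$ be the space of first components of the real solutions on $\{a>0\}$. Put
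\[
\alpha_\pm=\int_0^{\rho_\pm}|p_\pm|^{-1/2}d\rho,\qquad
\beta_\pm=\int_{\rho_\pm}^\infty|p_\pm|^{-1/2}d\rho .
\]
After continuation along the chosen path, $Z_1-Z_0$ is an integral from infinity to infinity around the cut $\arg z=\pi/8$. On the two sides of this cut, $\nu=\pm e^{i\pi/4}|p_+|^{1/2}$. Hence the first component of $Z_1-Z_0$ is $2e^{-i\pi/8}\beta_+$. So $\beta_+$ is the first component of a real solution $\Xi$. Because $\phi$ depends on $z$ only through $z^4$, we also have $Z_2-Z_1=i(Z_1-Z_0)$. Therefore
\begin{equation}\label{eq:fixed}
\xi_1-\xi_0=2\cos(\pi/8)\,\Xi,\qquad \xi_2-\xi_1=2\sin(\pi/8)\,\Xi .
\end{equation}

The substitution $c\mapsto-c$ changes only the signs of the off-diagonal entries of $\Omega$, so it preserves $\mathcal V$. Hence $\beta_-\in\mathcal V$. Cauchy's theorem for $dz/\nu$ on $S_0$ gives
\[
e^{3i\pi/8}\alpha_++e^{-i\pi/8}\beta_+=e^{-3i\pi/8}\alpha_-+e^{i\pi/8}\beta_- ,
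\]
which is equivalent to
\[
\beta_+=\alpha_++\sqrt2\,\alpha_-,\qquad\beta_-=\sqrt2\,\alpha_++\alpha_- .
\]
So $\alpha_\pm\in\mathcal V$ as well.

For $c>0$, the function $\beta_-$ is analytic in $a^4$ near $a=0$. The substitution $\rho=at$ gives
\[
\alpha_+=a\int_0^{\rho_+/a}\frac{t^2\,dt}{\sqrt{1-ct^4-a^4t^8}},
\]
so $\alpha_+/a$ is also analytic in $a^4$ there. Thus $\alpha_+$ continues across $\{a=0,c>0\}$ as an odd function of $a$, and $\beta_-$ as an even one. In particular $\dim\mathcal V=2$. The integrability conditions for~\eqref{eq:system} therefore hold on an open set, and, being rational identities, they hold on $W$.

\emph{Monodromy.} In the same way, $\alpha_-$ is odd and $\beta_+$ is even across $\{a=0,c<0\}$. In the basis $(\alpha_+,\alpha_-)$, the two continuations followed by $a\mapsto-a$ are the involutions $T_1$ and $T_2$ below. The linear part of every $m_k$ is their product $T$:
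\[
T_1=\begin{pmatrix}-1&2\sqrt2\\0&1\end{pmatrix},\qquad
T_2=\begin{pmatrix}1&0\\2\sqrt2&-1\end{pmatrix},\qquad
T=T_2T_1=\begin{pmatrix}-1&2\sqrt2\\-2\sqrt2&7\end{pmatrix}.
\]
The eigenvalues of $T$ are $\lambda_0^{\pm1}$. The vector $\Xi=(1,\sqrt2)$ is not an eigenvector, since $T\Xi=(3,5\sqrt2)$.

The loop $m_k$ acts by $\xi\mapsto\xi_k+T(\xi-\xi_k)$. So the group generated by the $m_k$ contains the translations by $(1-T)(\xi_{k+1}-\xi_k)$ for $k=0,1$. By~\eqref{eq:fixed} and $\tan(\pi/8)=\sqrt2-1$, these vectors are $e$ and $(\sqrt2-1)e$, where $e=2\cos(\pi/8)(1-T)\Xi$. The translations in the group are invariant under $T$. They therefore include all $\Z[\sqrt2]$-multiples of
\[
e_+=(T-\lambda_0^{-1})e,\qquad e_-=(T-\lambda_0)e ,
\]
which are nonzero eigenvectors of $T$. Write solutions as $\xi_0+Xe_++Ye_-$. Then these translations and $m_0$ generate $\Gamma$. The values of $\xi_0$ and $e_\pm$ at $w_0$ are given by explicit integrals, and so are computable.
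\end{proof}

\section{Polynomial Vector Fields}

We now use~\eqref{eq:system} to turn the map $g$ of Proposition~\ref{prop:map} into a vector field. The following construction produces a vector field from any map into $W\times\R^3$.

\begin{defn}
For a smooth map $\Psi=(w,U)$ from an open subset of $\R^3$ to $W\times\R^3$, put
\[
\mathcal A=\begin{pmatrix}\Omega&\re\eta\\0&0\end{pmatrix},\qquad
J=\bigl[\partial_jU-\mathcal A(\partial_jw)U\bigr]_{j=1}^3,\qquad
F_\Psi=\adj(J)\,U .
\]
We call $\Psi$ \eemph{admissible} where $F_\Psi\ne0$.
\end{defn}

Admissibility means that $U\ne0$ and that the $3\times4$ matrix $[J\ U]$ has rank three. This condition is open and is invariant under changes of coordinates. The field $G_\Psi=\Delta(w)^2F_\Psi$ is a polynomial, with rational coefficients, in the $1$-jet of $\Psi$. So $G_\Psi$ is defined even where $w\notin W$.

Suppose $U_3\ne0$, and let $h=(U_1,U_2)/U_3$. Since $JF_\Psi=\det(J)\,U$, the pair $(w,h)$ satisfies $dh=\Omega h+\re\eta$ along the trajectories of $F_\Psi$. Hence
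\begin{equation}\label{eq:integral}
\text{the local solution $\xi$ of \eqref{eq:system} with $\xi(w)=h$ is constant along trajectories.}
\end{equation}
This holds for every $\Psi$, and so it survives approximation.

\medskip\noindent\textbf{Example:} We will need three local models. Let $p\in\R^3$ be rational, and put $\zeta=\varepsilon\bigl((x_1-p_1)\pm i(x_2-p_2)\bigr)$ with $\varepsilon>0$ small and rational. The line $\zeta=0$ is called the \emph{axis}.
\begin{enumerate}
\item[(E)] $w=w_0$ and $U=x-p$. Then $F_\Psi=x-p$.
\item[(B)] $w=w_0$ and $U=(\re\zeta^2,\im\zeta^2,1)$.
\item[(M)] $w=(i^k,\re\zeta,1+\im\zeta)$ and $U=(0,1,\delta(w)^2)$. A circle around the axis is sent to a loop freely homotopic to $m_k^{\pm1}$, and both signs occur.
\end{enumerate}
On any fixed cube, and for small $\varepsilon$, models (B) and (M) are regular maps which are admissible off the axis. For (B) this is clear. For (M) we have $h=(0,\delta^{-2})$, and the two components of $dh-\Omega h-\re\eta$ are
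\[
-\tfrac12\delta^{-3}\vartheta+O(\delta^{-1}),\qquad-\tfrac{17}8\delta^{-3}d\delta+O(\delta^{-1}).
\]
Since $\vartheta\wedge d\delta=-4\delta\,da\wedge dc$, their wedge product is $(-\frac{17}4\delta^{-5}+O(\delta^{-4}))\,da\wedge dc$, which is nonzero. Neither model depends on $x_3$. So in both cases $G_\Psi=(0,0,N)$, where $N$ is regular and has no zero off the axis.

\medskip
Next we suspend $g$. For each $q\in Q$, take a box $\bar I^2\times[-1,1]$ with coordinates $(X,Y,\tau)$. For each rectangle $R$ in the domain of $g$, attach a handle $\bar R\times[1,2]$. Its end $\tau=1$ is glued to the top of the source box by the identity. Its end $\tau=2$ is glued to the bottom of the target box by $g$. Let $M$ be the interior of the component which contains the box of $q_*$. The curves on which $(X,Y)$ is locally constant are called \emph{$\tau$-lines}. They follow the orbits of $g$. Let $C\subset M$ be the closure of the half-line which follows the orbit in Proposition~\ref{prop:map}(b). It is compact.

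The manifold $M$ is the interior of an orientable handlebody. We may therefore identify it with an open neighbourhood in $\R^3$ of
\[
H=D'\times[-1,1],\qquad\text{with } C\subset\inte H .
\]
Here $D'$ is a closed disc $D$ with finitely many open discs removed. We call the removed discs \emph{holes}, and put $\Sigma=D\times\{0\}$.

There is a natural admissible map $\Psi_M=(w,(h,1))$ on $M$. Write $\xi_{X,Y}$ for the solution with coordinates $(X,Y)$. On each box, let $w=w_0$ and $h=\xi_{X,Y}(w_0)$. On each handle, let $w=w(\tau)$ traverse a product of the $m_k^{\pm1}$ whose monodromy is the corresponding piece of $g$. Such a product exists by Lemma~\ref{lem:monodromy}, and we parametrize it smoothly and keep it constant near the ends. Let $h$ be the value at $w(\tau)$ of the continuation of $\xi_{X,Y}$. These definitions agree at both ends of the handle, and $F_{\Psi_M}$ is a nonvanishing multiple of $\partial_\tau$.

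To obtain a vector field on a ball, we must extend $\Psi_M$ across the holes.

\begin{lem}\label{lem:smooth}
There is a smooth map $\Psi$ from a neighbourhood of $H\cup\Sigma$ to $\R^4\times\R^3$ which equals $\Psi_M$ near $H$, equals model (E) near a rational point $p_0\in\Sigma\setminus H$, and equals a model (B) or (M) near each of finitely many disjoint axes. It is admissible away from $p_0$ and the axes.
\end{lem}

\begin{proof}
The boundary of a hole is mapped by $w$ to a loop freely homotopic to a product of the $m_k^{\pm1}$. For each factor, choose a small disc in the hole and use the corresponding model (M) near it. In one hole, use model (E) near a further small disc. Let $A$ be the closure of a hole with its small discs removed. By construction, $w$ extends to a map from a neighbourhood of $A$ into $W$.

To obtain a formal solution, it remains to extend the pair $(U,J)$ from $\partial A$ to $A$ with values in
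\[
\mathcal S=\{(U,J):U\ne0,\ \operatorname{rank}[J\ U]=3\}.
\]
This space fibres over $\R^3\setminus\{0\}$. The fibre is homotopy equivalent to the space of surjections $\R^3\to\R^2$, and hence to $SO(3)$. So $\mathcal S$ is connected, and $\pi_1(\mathcal S)$ has order at most two. It is generated by one full turn of the first two rows of $J$, with $U=(0,0,1)$ fixed. A circle around the axis of model (B) represents this generator, since $d(\zeta^2)=2\zeta\,d\zeta$. The extension exists when the classes of the boundary circles add up to zero. We can arrange this by adding at most one disc with model (B) to the hole.

Theorem~\ref{thm:gromov} now gives an admissible map near $A$ which agrees with the prescribed maps near $\partial A$. Doing this in each hole proves the lemma.
\end{proof}

The following theorem is the main approximation result. Near each axis, the vector field must be divided by the factor $N$. We therefore approximate in a way which preserves divisibility by these factors.

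\begin{thm}\label{thm:realize}
There are a regular vector field $\tilde f$ on a compact neighbourhood $O$ of $H\cup\Sigma$, a compact neighbourhood $H^+\subset O\setminus\{p_0\}$ of $H$, and a smooth embedding $\Theta:H^+\to M$ such that:
\begin{enumerate}
\item[(a)] The only zero of $\tilde f$ is $p_0$, and $D\tilde f(p_0)$ is a nonzero multiple of the identity.
\item[(b)] $\Theta$ maps trajectories of $\tilde f$ into $\tau$-lines, and $C\subset\Theta(\inte H)$.
\item[(c)] Over the interior of each box, $X\circ\Theta$ and $Y\circ\Theta$ are locally computable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Psi$ be given by Lemma~\ref{lem:smooth}. Choose $O$ inside its domain, and choose $H^+\subset\inte O$ so that $\Psi=\Psi_M$ near $H^+$. Let $\Psi_i$ be the models at the axes, with $G_{\Psi_i}=(0,0,N_i)$. The zero sets of the $N_i$ in $O$ are disjoint, so the functions
\[
\chi_i=\frac{\prod_{j\ne i}N_j^2}{\sum_l\prod_{j\ne l}N_j^2}
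\]
are regular. Modulo $N_i^2$, we have $\chi_i\equiv1$ and $\chi_j\equiv0$ for $j\neq i$. For $\psi:O\to\R^7$, put
\[
\Psi[\psi]=\sum_i\chi_i\Psi_i+\Bigl(\prod_iN_i^2\Bigr)\psi,\qquad
f[\psi]=\frac{G_{\Psi[\psi]}}{\prod_iN_i}.
\]
Because $\Psi=\Psi_i$ near the $i$th axis, we have $\Psi=\Psi[\psi_0]$ for a smooth $\psi_0$.

The expression $G_{\Psi[\psi]}$ is a polynomial in $(\psi,D\psi)$ with regular coefficients. Modulo $N_i$, the $1$-jet of $\Psi[\psi]$ equals that of $\Psi_i$. So all these coefficients are divisible by $N_i$. For $i\ne j$ the function $N_i^2+N_j^2$ is invertible, and hence the coefficients are divisible by $\prod_iN_i$. Thus $f[\psi]$ is itself a polynomial in $(\psi,D\psi)$ with regular coefficients.

Near the $i$th axis, $f[\psi_0]=(0,0,1)/\prod_{j\ne i}N_j$. So the only zero of $f[\psi_0]$ is the nondegenerate zero $p_0$. The vector $\psi_0(p_0)$ is rational. Choose a polynomial map $\psi$, with rational coefficients, which is $C^2$-close to $\psi_0$ and has $\psi(p_0)=\psi_0(p_0)$. Let $\tilde f=f[\psi]$ and $(\tilde w,\tilde U)=\Psi[\psi]$. Then $\tilde U(p_0)=0$. So $F_{\Psi[\psi]}$ vanishes at $p_0$, and its derivative there is $\adj(D\tilde U)D\tilde U=\det(D\tilde U)I$. Since $\tilde f$ is $C^1$-close to $f[\psi_0]$, it has no other zero. This proves (a).

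Cover $H^+$ by finitely many small charts $(X,Y,\tau)$. In each chart, the construction of $\Psi_M$ labels the solutions of~\eqref{eq:system} near $w(x)$ by pairs $(X,Y)$. Let $(\tilde X(x),\tilde Y(x))$ be the label of the solution through $(\tilde w(x),\tilde h(x))$. These functions are $C^1$-close to $(X,Y)$. From one chart to another they change by the same affine map as $(X,Y)$, because that map is just the change of labels. So
\[
\Theta=(\tilde X,\tilde Y,\tau)
\]
is a well-defined map into $M$. It is $C^1$-close to the inclusion on a neighbourhood of $H^+$. It is therefore an embedding, and $C\subset\Theta(\inte H)$. Now (b) follows from~\eqref{eq:integral}.

Over a box, $(\tilde X,\tilde Y)$ is found by evaluating the rational map $(\tilde w,\tilde h)$ and integrating~\eqref{eq:system} along the segment from $\tilde w$ to $w_0$. This proves (c).
\end{proof}

\section{Lyapunov Stability}\label{sec:lyap}

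We first record which dynamical property is equivalent to~\eqref{eq:lyap}. The proof combines a Massera-type integral~\cite{massera}, weighted outside the ball, with Theorem~\ref{thm:peet}.

\begin{prop}\label{prop:converse}
For a polynomial vector field with $f(0)=0$ and for $r>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a polynomial Lyapunov function on $B_r$.
\item[(ii)] $f$ is exponentially stable within $B_r$.
\item[(iii)] $Df(0)$ is Hurwitz, and the origin is the only complete orbit in $B_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Integrating~\eqref{eq:lyap} shows that (i) implies (ii). If (ii) holds, the origin is locally exponentially stable, so $Df(0)$ is Hurwitz. A complete orbit in $B_r$ satisfies $\norm{x(0)}\le\mu re^{-\omega t}$ for all $t\ge0$, which gives (iii).

Suppose (iii) holds. Choose a small open ball about the origin from which solutions decay exponentially. By compactness, the time for which a solution can stay in $B_r$ outside this ball is bounded. This gives (ii).

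Finally, suppose (ii) holds. Cut off $f$ outside $B_{r+1}$, and let $\varphi_t$ be the resulting flow. Choose a smooth $b\ge0$ with zero set $B_r$, and choose $t_1>0$ with $\mu e^{-\omega t_1}\le\frac12$. Put
\[
E_K(t,x)=\norm{\varphi_tx}^2\exp\Bigl(-K\int_0^tb(\varphi_sx)\,ds\Bigr),\qquad V(x)=\int_0^{t_1}E_K(t,x)\,dt .
\]
If the solution stays in $B_r$ on $[0,t_1]$, as it does for small $x$, then $E_K(t_1,x)\le\frac14\norm{x}^2$. Otherwise $E_K(t_1,x)$ decreases to zero as $K\to\infty$. By compactness, some $K$ gives $E_K(t_1,x)\le\frac12\norm{x}^2$ on all of $B_r$. There we have
\[
\nabla V^Tf=E_K(t_1,x)-\norm{x}^2+Kb(x)V(x)\le-\tfrac12\norm{x}^2 .
\]
Gronwall's inequality gives the quadratic bounds on $V$. Theorem~\ref{thm:peet} then yields (i).
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
There is a polynomial vector field $f$ on $\R^3$, with rational coefficients, $f(0)=0$ and $Df(0)=-I$, for which $r^*=r^*(f)$ is finite and has the following properties.
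\begin{enumerate}
\item[(a)] $f$ has a polynomial Lyapunov function on $B_r$ if and only if $r<r^*$.
\item[(b)] The set of rational $r>r^*$ is not recursively enumerable. In particular, $r^*$ is \eemph{not computable}.
\item[(c)] For some $r_1>r^*$, the ball $B_{r_1}$ contains no periodic orbit and no equilibrium other than the origin.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\tilde f$ from Theorem~\ref{thm:realize}. We use $\Theta$ to transfer the set $C$ and the coordinates $(X,Y,\tau)$ to $H^+$. Let $o$ be the point $(X^*,Y^*,0)$ in the box of $q_*$. By Proposition~\ref{prop:map}, the part of $C$ in this box contains the $\tau$-segment through $o$ and lies in the wedge
\[
\Lambda=\{Y-Y^*\ge|X-X^*|\}.
\]

\emph{Step 1: excluding other orbits.} Choose a closed ball $B'$ about $p_0$, disjoint from $H^+$, in which $p_0$ is the only complete orbit. Where $\tilde f\ne0$, the vanishing of a function $\sigma$ and of its first three derivatives along $\tilde f$ is a condition of codimension four on the $3$-jet of $\sigma$. By Thom's transversality theorem, there is a small perturbation $\sigma$ of $x_3$, equal to $x_3$ near $p_0$, for which this condition holds nowhere on $O\setminus\inte B'$. Let $\Sigma'$ be the part of $\{\sigma=0\}$ over $D$. It is a graph close to $\Sigma$.

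We claim that $H\cup\Sigma'$ has an open neighbourhood $O'\subset O$ in which every complete orbit other than $p_0$ lies in $H^+$. If not, a limit of orbits in shrinking neighbourhoods gives a complete orbit in $H\cup\Sigma'$ through a point outside $\inte H^+\cup\inte B'$. Near that point the orbit lies in $\Sigma'$, which contradicts the choice of $\sigma$.

\emph{Step 2: placing the ball.} The set $H\cup\Sigma'$ is a disc which has been thickened over $D'$. So it has a neighbourhood in $O'$ diffeomorphic to a closed ball. Inside this neighbourhood, take a small ball which is round in the coordinates $(X,Y,\tau)$ and touches the plane $Y=Y^*$ at $o$ from below. It meets $C$ only at $o$. Join it to the boundary of the neighbourhood by a thin tube which misses $C$ and $p_0$. This is possible because $C$ is locally contained in the product of an interval and a compact, totally disconnected set.

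Remove the interior of the small ball and the tube, and round the corners. We obtain a smooth closed ball which has $o$ on its boundary and contains $p_0$ and $C\setminus\{o\}$ in its interior. Write it as $\Pi(B_1)$, where $\Pi$ embeds some $B_{r_1}$ with $r_1>1$ into $O'$, and $\Pi(0)=p_0$.

Put $\varrho=\norm{\Pi^{-1}}$. At $o$ we have $\partial_X\varrho=0$ and $\partial_Y\varrho<0$. So there is a closed coordinate cube $L$, centred at $o$, such that
\begin{equation}\label{eq:open}
C\cup L\subset\Pi(\inte B_{r_1}),\qquad
\partial_Y\varrho<-|\partial_X\varrho|\ \text{ on }L,\qquad
\max_{C\setminus\inte L}\varrho<\varrho(o).
\end{equation}
These conditions are $C^1$-open. By the Weierstrass theorem, we may replace $\Pi$ by a polynomial map with rational coefficients which satisfies~\eqref{eq:open}, embeds $B_{r_1}$ into $O'$, and sends $0$ to $p_0$. Let $P$ be a common denominator of $\tilde f$ which is positive on $O$, and define
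\[
f(x)=\gamma\,P(\Pi(x))\,\adj(D\Pi(x))\,\tilde f(\Pi(x)).
\]
This is a polynomial vector field. By Theorem~\ref{thm:realize}(a), a suitable rational $\gamma$ gives $Df(0)=-I$. On $B_{r_1}$, the map $\Pi$ carries the orbits of $f$ to those of $\tilde f$, up to a change of time.

\emph{Step 3: the radius.} Let $r_0$ be the maximum of $\varrho$ on the $\tau$-segment through $o$ in $L$. By~\eqref{eq:open}, $r_0<r_1$, and the maximum is attained at a point $o'\in\inte L$. Also by~\eqref{eq:open}, $\varrho$ decreases along each segment from $(X^*,Y^*,\tau)$ to a point $(X,Y,\tau)$ of $L\cap\Lambda$. Hence
\begin{equation}\label{eq:wedge}
\varrho\le r_0\quad\text{on }L\cap\Lambda .
\end{equation}
It follows that $C\subset\Pi(B_{r_0})$. The compact set $C$ contains a half-orbit, and therefore a complete orbit. So condition (iii) of Proposition~\ref{prop:converse} fails for $r\ge r_0$.

Conversely, consider a nonzero complete orbit in $B_{r_1}$. By Step 1, its image under $\Pi$ lies in $H^+$. Followed in the direction of increasing $\tau$, it gives an infinite orbit of $g$. By Proposition~\ref{prop:map}(c), this image is not periodic and accumulates at $o'$. Since $\varrho(o')=r_0$, the orbit is not contained in $B_r$ for any $r<r_0$. Thus $r^*=r_0$, and (a) and (c) hold.

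\emph{Step 4: noncomputability.} Choose a small rational ball $B''\subset\Pi^{-1}(L)$ with $\Pi^{-1}(o')$ in its interior. By Theorem~\ref{thm:realize}(c), we may assume that the function
\[
y(x)=Y(\Pi(x))-|X(\Pi(x))-X^*|
\]
is computable on $B''$. If $x\in B''$ and $\norm{x}>r^*$, then $y(x)<Y^*$ by~\eqref{eq:wedge}. Rational points of this kind come arbitrarily close to $\Pi^{-1}(o')$, where $y=Y^*$. Therefore
\[
Y^*=\sup\{y(x):x\in B''\cap\mathbb Q^3,\ \norm{x}>r^*\}.
\]
An enumeration of the rationals above $r^*$ would thus give computable approximations to $Y^*$ from below. Together with the approximations from above, they would make $Y^*$ computable. This contradicts Proposition~\ref{prop:map}(a), and proves (b).
\end{proof}

The theorem has the following consequences for the search for Lyapunov functions.

\begin{cor}\label{cor:main}
There is an integer $d$ such that the following hold for polynomial vector fields on $\R^3$ with rational coefficients, degree at most $d$, and linearization $-I$ at the origin.
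\begin{enumerate}
\item[(a)] It is undecidable whether there is a polynomial Lyapunov function on the unit ball. Equivalently, exponential stability within the unit ball is undecidable.
\item[(b)] The vector fields with no such function are not recursively enumerable.
\item[(c)] No computable function of the coefficients bounds the least degree of such a function, when one exists.
\end{enumerate}
\end{cor}

\begin{proof}
Let $d$ be the degree of the field $f$ in Theorem~\ref{thm:main}. For rational $r>0$, the field $f(rx)/r$ has a polynomial Lyapunov function on $B_1$ exactly when $r<r^*$. This gives (b), and hence (a). A computable degree bound would reduce the problem in (a) to one sentence of real algebra, which is decidable~\cite{tarski}. This gives (c).
\end{proof}

Adding equations $\dot x_j=-x_j$ extends these statements to every dimension $n\ge3$. We finish by showing that the dimension in Theorem~\ref{thm:main} cannot be lowered.

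\begin{prop}\label{prop:plane}
If $n\le2$ and $f$ has rational coefficients, then $r^*(f)$ is computable or infinite.
\end{prop}

\begin{proof}
Suppose $0<r^*<\infty$. A polynomial which satisfies~\eqref{eq:lyap} on a ball does so on a slightly larger ball. So, by Proposition~\ref{prop:converse}, $B_{r^*}$ contains a nonzero complete orbit and no smaller ball does.

If $B_{r^*}$ contains a nonzero equilibrium, then $r^*$ is the least norm of such an equilibrium, and is algebraic. Otherwise $n=2$, and the Poincar\'e--Bendixson theorem, applied in backward time, gives a periodic orbit in $B_{r^*}$. The maximum of $\norm{x}$ on this orbit is $r^*$. It encloses no other periodic orbit, since such an orbit would lie in a smaller ball. Its return map on a rational transversal is therefore not the identity. The crossing point is an isolated zero of the analytic displacement function, and so is a simple zero of that function or of one of its derivatives. These functions are computable. Hence the crossing point, the orbit and $r^*$ are computable.
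\end{proof}

\section{Conclusion}

A polynomial Lyapunov function exists on a ball exactly when the system is exponentially stable within that ball, and a search over increasing degrees will then find one. We have shown that, in three or more dimensions, no algorithm recognizes all the cases in which the search must fail. For one fixed system, the radius which the search approaches is not computable, and it is not marked by an equilibrium or a periodic orbit. Neither phenomenon occurs in the plane.

The proof also gives a way to pass from a smooth flow to a polynomial one while preserving a piecewise affine return map exactly. It does not give an explicit value for the degree $d$. It also leaves open whether local and global asymptotic stability are decidable in dimension three, and whether Proposition~\ref{prop:plane} can be made uniform in $f$.

\end{document}
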